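\documentclass[twoside,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=20mm]{geometry}
\usepackage[colorlinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\BB}{\mathbb B}
\newcommand{\eps}{\varepsilon}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\supp}{\operatorname{supp}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{Amplification and Design of Acoustic Pressure using Clusters of Micro-Bubbles.\\ Sharp Bounds and Universality in the Time-Domain}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A fixed acoustic pulse, possibly very weak, meets a cluster of gas bubbles in a liquid. We determine which pressures the cluster can produce in a given time, in the linear transmission model where the density and the bulk modulus of the gas are of order $\delta^2$. First, a gas region of volume $N\delta^3$, of any shape, amplifies the pulse by at most a constant times $\min\{N,\delta^{-1}\}^{1/2}$. For every nonzero pulse, an explicit graded cloud of at most $N$ identical, well separated spherical bubbles attains the exponent $1/2$, both in compression and in tension. Second, on a bubble-free target of size comparable to $\delta$, a cluster of identical spherical bubbles can turn the pulse into any prescribed pressure field that is causal and harmonic in space, with an arbitrarily small uniform error. These two restrictions are necessary. In particular, one passive cluster can multiply all smooth pulses by a prescribed factor, approximately and for a prescribed time. Only the geometry is designed: the gas and the incident wave are given. Neither effect can be obtained with one bubble.
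\end{abstract}

\section{Motivation and Results}

Ultrasound therapy with injected gas bubbles aims at a high pressure at one site and a low pressure elsewhere. The incident wave should therefore be weak, and the amplification should come from the bubbles. As long as the bubbles oscillate with small amplitude, the pressure $u$ is described by the linearized model, see \cite{CMPT,MS1},
\begin{equation}\label{model}
k^{-1}(x)\,u_{tt}-\dv\big(\rho^{-1}(x)\nabla u\big)=0 .
\end{equation}
The mass density and the bulk modulus $(\rho,k)$ equal $(\rho_c,k_c)$ in the gas region $\Omega\subset\R^3$ and $(\rho_m,k_m)$ in the liquid. The equation holds in the weak sense, so that $u$ and $\rho^{-1}\partial_\nu u$ are continuous across the interfaces.

Mukherjee and Sini \cite{MS1} analysed the field near one bubble, with the aim of tuning the bubble so that this field reaches a desired level. We study this design problem for clusters, when the gas and the incident wave are both given. How large can the pressure be made? And which pressure fields can be obtained?

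\medskip\noindent
We use the scales of \cite{MS1}, in units where $\rho_m=k_m=1$:
\begin{equation}\label{scales}
\rho_c=\overline{\rho_c}\,\delta^2,\qquad k_c=\overline{k_c}\,\delta^2 .
\end{equation}
The constants $\overline{\rho_c},\overline{k_c}>0$ are fixed, and $\delta\in(0,1)$ is so small that $\rho_c,k_c\le1/2$. Thus $\delta$ is the size of a bubble whose Minnaert frequency is of order one. We write $\BB(x,r)$ for open balls and $\BB_r=\BB(0,r)$. The target is at the origin and the source is at a point $x_0$ with $d:=|x_0|>0$. The gas region is a measurable set $\Omega\subset\BB_{d/2}$. The incident wave is
\begin{equation}\label{incident}
u^i(x,t)=\frac{\lambda(t-|x-x_0|)}{|x-x_0|},\qquad \lambda\in\mathcal C^3(\R),\qquad \inf\supp\lambda=0 .
\end{equation}
It reaches the target at time $d$. We set $g(t):=u^i(0,t)$ and fix any time $T>d$. The total field is $u=u^i+u^s$, where $u^s$ is the finite energy solution, with zero initial data, of
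\begin{equation}\label{scat}
k^{-1}u^s_{tt}-\dv(\rho^{-1}\nabla u^s)=-(k^{-1}-1)u^i_{tt}+\dv\big((\rho^{-1}-1)\nabla u^i\big).
\end{equation}

Our first result gives the largest possible amplification.

\begin{theorem}\label{T1}
The constants $C$ and $N_0$ below do not depend on $\delta$, $N$ or $\Omega$.
\begin{enumerate}
\item[(i)] If $|\Omega|\le N\delta^3$ with $N\ge1$, then
\[
\sup_{0\le t\le T}\|u^s(\cdot,t)\|_{L^\infty(\R^3)}\le C\min\{N,\delta^{-1}\}^{1/2}.
\]
\item[(ii)] For every $\eps\in(0,1/2)$ there is $N_0$ with the following property. If $N_0\le N\le\delta^{-1}$, there are
\begin{itemize}
\item a cloud $\Omega$ of at most $N$ balls of a common radius $b\le\eps\delta$, at mutual distances at least $b/\eps$,
\item a ball $\BB_*$ centred at the origin and containing no gas,
\end{itemize}
such that the mean pressure $p(t):=|\BB_*|^{-1}\int_{\BB_*}u(x,t)\,dx$ satisfies
\[
\max_{[0,T]}p\ge N^{\frac12-\eps}\qquad\text{and}\qquad \min_{[0,T]}p\le-N^{\frac12-\eps}.
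\]
If $\lambda(t)=t^j\lambda_1(t)$ for $t\ge0$, with $j$ an integer, $\lambda_1\in\mathcal C^\infty[0,\infty)$ and $\lambda_1(0)\neq0$, then $N^{-\eps}$ can be replaced by $(\log N)^{-C}$.
\end{enumerate}
\end{theorem}

\noindent
Hence the best pressure obtainable with a gas volume $N\delta^3$ is $\min\{N,\delta^{-1}\}^{1/2+o(1)}$, for every pulse and however short the time $T-d$ is. With an unlimited supply of a given gas, it is $(k_m/k_c)^{1/4+o(1)}$. The cloud in (ii) is explicit. Its centres are the points $\ell|n|^2n$, where $\ell$ is a small length and $n$ runs over the points of $\mathbb Z^3$ in a spherical shell.

\medskip\noindent
Our second result describes all the pressure fields that can be generated near the target.

\begin{theorem}\label{T2}
Let $K\subset\R^3$ be a compact set with connected complement and let $\mathcal U$ be an open neighbourhood of $K$. Let $f\in\mathcal C(\mathcal U\times[0,T])$ satisfy
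\begin{equation}\label{admissible}
\Delta_\xi f(\xi,t)=0,\qquad f(\cdot,t)=0\quad\text{for }t\le d .
\end{equation}
For every $\eps>0$ there are $\delta_0>0$ and a finite union $B$ of balls of one radius, with closures disjoint from each other and from $K$, such that for $\Omega=\delta B$ and all $\delta\le\delta_0$,
\begin{equation}\label{design}
|u(\delta\xi,t)-f(\xi,t)|\le\eps\qquad\text{for all }(\xi,t)\in K\times[0,T].
\end{equation}
Moreover, $|u^s(x,t)|\le C_B(\delta+\delta/|x|)^{1/2}$ for $|x|\ge C_B\delta$ and $t\le T$.
\end{theorem}

\noindent
The conditions (\ref{admissible}) are necessary: by Proposition \ref{limit}, for every cluster $B$ the field $u(\delta\xi,t)$ converges, outside the gas, to a function that satisfies them. There is no restriction on the size or the sign of $f$. For instance, one may prescribe a strong tension with a chosen waveform on one ball and zero pressure on a neighbouring ball. The design can also be made independent of the pulse.

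\begin{corollary}\label{cor}
Let $K$ be as above, $G\in\R$ and $\eps>0$. There are $B$ and $\delta_0$ as in Theorem \ref{T2} such that, for $\delta\le\delta_0$ and for every $\lambda\in\mathcal C^5(\R)$ vanishing on $(-\infty,0]$,
\[
|u(\delta\xi,t)-G\,u^i(0,t)|\le\eps\,\|\lambda^{(5)}\|_{L^1(0,T)}\qquad\text{on }K\times[0,T].
\]
\end{corollary}

\noindent
We add three comments.
\begin{enumerate}
\item One bubble is not enough. In \cite{MS1}, arbitrarily large values near one bubble are obtained for a Dirac wavefront. For a pulse as in (\ref{incident}), the limiting scattered pressure near one bubble never exceeds $\int_0^T|g'|\,dt$, whatever the shape and the gas are. See Remark \ref{one}.
\item The cloud of Theorem \ref{T1} acts as a medium with sound speed close to $\Lambda|x|$. A converging wave in this medium has amplitude proportional to $|x|^{-1/2}$, and it crosses a range of radii of ratio $N$ in time $\Lambda^{-1}\log N$. We therefore take $\Lambda$ of order $\log N$. Only frequencies above $\Lambda/2$ propagate, but a pulse that has a beginning carries a fraction $e^{-o(\Lambda)}=N^{-o(1)}$ of its amplitude at such frequencies.
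\item Theorem \ref{T2} is qualitative. Its clusters contain chains of nearly touching bubbles, and the pressure inside the cluster may be much larger than $f$. We do not know whether well separated bubbles suffice there. The restriction to a finite time cannot be removed, see Remark \ref{horizon}. All our statements concern the linear, inviscid model (\ref{model}).
\end{enumerate}

\noindent
Let us compare with earlier work. The Minnaert resonance of a bubble of general shape was derived in \cite{AFGLZ1}, and Li and Sini \cite{LS} followed the resonant wave of one bubble during its whole lifetime. For several bubbles, Mukherjee and Sini \cite{MS2} showed that dimers and larger groups enhance the echo, and proposed to reach a desired pressure by tuning an effective medium. Effective media were derived in \cite{AZ} at fixed frequency and in \cite{MS3} in the time-domain. Sub-wavelength focusing in bubbly media was studied in \cite{AFGLZ2}. The closest result to Theorem \ref{T2} is the tracking theorem of \cite{MS4}, see also \cite{MS5}. There the incident waves are the controls, the targets are slowly modulated resonant profiles, and the error is measured on finitely many modes of a macroscopic domain. Here the target is microscopic, but the incident wave is fixed, the time dependence is arbitrary and the error is uniform. To our knowledge, neither the sharp amplification law nor the characterization of the attainable fields was known.

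\medskip\noindent
Several ideas that we use have a history. Pressure focusing in collapsing clouds is known from computations \cite{WB}. Graded media that slow down and concentrate waves are known as black holes \cite{Mi,NK}, and cascades of resonators of decreasing size were proposed in optics in \cite{LSB}. The reduction of a fixed cluster to its capacitance matrix is standard \cite{ADH}, and so is the logarithmic growth of the capacitance between close spheres \cite{ADY}. Realizing a network by thin conductors follows an idea of Camar-Eddine and Seppecher \cite{CS}. Passive networks with gain above one go back at least to \cite{FG}.

The main new steps are two. The lower bound of Theorem \ref{T1} is reduced to an elliptic estimate at a single complex frequency, which we prove uniformly in $N$ and $\delta$. Theorem \ref{T2} rests on the fact that averages of the responses of chains of oscillators are dense among all causal signals (Lemma \ref{dense}).

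\medskip\noindent
Sections \ref{S2} and \ref{S3} prove the two theorems from a few estimates, which are established in Section \ref{S4}. The appendix, Section \ref{S5}, contains a lemma on Laplace transforms and the realization of networks. The symbols $\lesssim$ and $\asymp$ denote one-sided and two-sided bounds up to constants. In Theorem \ref{T1} and its proof, these constants depend only on $\lambda,T,d,\overline{\rho_c},\overline{k_c}$.

\section{Proof of Theorem \ref{T1}}\label{S2}

\subsection{Function Spaces and the Upper Bound}

We write $\|\cdot\|$ for the norm of $L^2(\R^3)$, $\langle v\rangle_S$ for the mean of $v$ over $S$, and $\widehat v(s)=\int_0^\infty e^{-st}v(t)\,dt$. The space $\dot H^1=\{v\in L^6(\R^3):\nabla v\in L^2\}$ has the norm $\|\nabla v\|$. On it we have the Sobolev and Hardy inequalities $\|v\|_{L^6}+\|v/|x|\|\lesssim\|\nabla v\|$.

Multiplying $\lambda$ by a smooth cutoff equal to $1$ on $(-\infty,T]$ does not change $u$ for $t\le T$. So we assume from now on that $\supp\lambda\subset[0,T+1]$. By the standard theory of hyperbolic equations, $u^s\in\mathcal C^1(\R;H^1)\cap\mathcal C^2(\R;L^2)$.

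\begin{proposition}\label{apriori}
For all $t\ge0$, $j\in\{0,1\}$ and real $\sigma\ge1$,
\begin{gather}
\|k^{-1/2}\partial_t^{j+1}u^s\|+\|\rho^{-1/2}\nabla\partial_t^ju^s\|\lesssim\delta^{-1}|\Omega|^{1/2},\label{energy}\\
\|u^s(\cdot,t)\|_{L^\infty}\lesssim1+\min\{\delta^{-3}|\Omega|,\delta^{-1}\}^{1/2},\label{sup}\\
\|\widehat u(\cdot,\sigma)\|_{L^\infty(\BB_{d/2})}\lesssim1.\label{real}
\end{gather}
\end{proposition}
\begin{proof}See Section \ref{P21}.\end{proof}

\noindent
Part (i) of the theorem follows from (\ref{sup}).

\subsection{Construction of the Cloud}\label{cloudsec}

Let $N\le\delta^{-1}$ be large. We set
\begin{equation}\label{param}
\kappa=\frac5{T-d},\qquad \eps_0=\frac1{20+4\kappa d},\qquad \Lambda=6\kappa\log N,\qquad \sigma=\kappa\log\frac1\eta,
\end{equation}
where $\eta$ is a parameter with
\begin{equation}\label{eta}
N^{-\eps_0}\le\eta\le\Lambda^{-10}.
\end{equation}
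For large $N$ we have $1\le\sigma\le\Lambda/100$. Define
\[
b=\eta\delta,\qquad m_b=(k_c^{-1}-1)\tfrac{4\pi}3b^3\asymp\eta^3\delta,\qquad \ell=\tfrac13\Lambda^2m_b,\qquad \Phi(y)=\ell|y|^2y .
\]
The cloud is
\begin{equation}\label{cloud}
\Omega=\bigcup_{n\in Z}\BB(x_n,b),\qquad x_n=\Phi(n),\qquad Z=\big\{n\in\mathbb Z^3:\ \eta^{-2}\le|n|\le\tfrac12N^{1/3}\big\}.
\end{equation}
It has at most $N$ bubbles. Its inner and outer radii are $r_0=\ell\eta^{-6}$ and $r_1=\ell N/8$, and
\begin{equation}\label{radii}
L:=r_1/r_0=N\eta^6/8\in[N^{1/2},N],\qquad r_1\lesssim\Lambda^2\eta^3 .
\end{equation}

Consider the disjoint cells $Q_n=\Phi(n+[-\frac12,\frac12)^3)$, $n\in Z$. They lie in $\{r_0/2<|x|<2r_1\}$. The matrix $D\Phi(y)$ is symmetric, with eigenvalues $\ell|y|^2$, $\ell|y|^2$ and $3\ell|y|^2$. Hence $Q_n$ is the image of a cube of side $h_n=\ell|n|^2$ under a uniformly bi-Lipschitz map, it contains $\BB(x_n,h_n/4)$, and
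\begin{equation}\label{cells}
h_n\le\eta^2|x_n|,\qquad b\lesssim\eta^2h_n .
\end{equation}
So the bubbles are at mutual distances $\gtrsim\eta^{-2}b$, and $\BB_*:=\BB_{r_0/2}$ contains no gas. Since $\det D\Phi=3\ell|\Phi|^2$, we also have the exact identity
\begin{equation}\label{mass}
\int_{Q_n}\beta_*\,dx=m_b,\qquad\text{where }\beta_*(x):=\Lambda^{-2}|x|^{-2}.
\end{equation}

The next proposition is the main estimate.

\begin{proposition}\label{gain}
Let $N$ be large enough, independently of $\delta$ and $\eta$. For the cloud (\ref{cloud}) and $s=\sigma+i\omega$ with $\omega\in[\Lambda,2\Lambda]$, the mean pressure $p=\langle u\rangle_{\BB_*}$ satisfies
\[
|\widehat p(s)|\gtrsim N^{1/2}\eta^{7/2}\,|\widehat g(s)|.
\]
\end{proposition}
\begin{proof}See Section \ref{P22}.\end{proof}

\begin{lemma}\label{laplace}
For every $\theta,c>0$ and all large $\Lambda$, we have $\max_{\Lambda\le\omega\le2\Lambda}|\widehat\lambda(\theta\Lambda+i\omega)|\ge e^{-c\Lambda}$.
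\end{lemma}
\begin{proof}See Section \ref{L21}.\end{proof}

\subsection{The Pressure at the Focus}

Suppose that
\begin{equation}\label{content}
|\widehat\lambda(s)|\ge\eta\qquad\text{for some }s=\sigma+i\omega,\quad\omega\in[\Lambda,2\Lambda].
\end{equation}
Put $X=N^{1/2}\eta^{5+\kappa d}$. By (\ref{eta}), $X\ge1$. Since $\widehat g(s)=d^{-1}e^{-sd}\widehat\lambda(s)$ and $e^{-\sigma d}=\eta^{\kappa d}$, Proposition \ref{gain} gives $|\widehat p(s)|\gtrsim\eta^{-1/2}X$. Let $p_\pm$ be the positive and negative parts of $p$. By (\ref{real}),
\[
2\int_0^\infty e^{-\sigma t}p_\pm\,dt=\int_0^\infty e^{-\sigma t}|p|\,dt\pm\widehat p(\sigma)\ge|\widehat p(s)|-C .
\]
The bound (\ref{sup}) holds for all times, so
\[
\int_T^\infty e^{-\sigma t}|p|\,dt\lesssim N^{1/2}e^{-\sigma T}=X .
\]
Therefore, for large $N$,
\[
\max_{[0,T]}p_\pm\ge\int_0^Te^{-\sigma t}p_\pm\,dt\ge(c\,\eta^{-1/2}-C)X\ge N^{1/2}\eta^{5+\kappa d}.
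\]

It remains to choose $\eta$. For a general pulse, take $\eta=N^{-\eps_1}$ with $\eps_1=\min\{\eps_0,\eps/(5+\kappa d)\}$. Then $\sigma=\eps_1\Lambda/6$ and $\eta=e^{-\eps_1\Lambda/(6\kappa)}$, so (\ref{content}) follows from Lemma \ref{laplace}. If $\lambda=t^j\lambda_1$, integration by parts gives $\widehat\lambda(s)=j!\,\lambda_1(0)s^{-j-1}+\mathcal O(|s|^{-j-2})$ for $\Re s\ge0$, and (\ref{content}) holds with $\eta=\Lambda^{-j-10}$. In both cases $\eta\to0$ as $N\to\infty$, so the conditions on the radius and on the distances hold for large $N$. Theorem \ref{T1} is proved.

\section{Proof of Theorem \ref{T2}}\label{S3}

\subsection{The Near-Field Model}

Let $(B_j)_{j\in\mathcal J}$ be a finite family of nonempty bounded open sets with pairwise disjoint closures, and let $B$ be their union. For $v\in\R^{\mathcal J}$, let $w_v$ minimize $\|\nabla w\|^2$ among the $w\in\dot H^1$ that equal $v_j$ on $B_j$ for all $j$. This potential is harmonic outside $\overline B$, and $|w_v|\le\max_j|v_j|$. The capacitance matrix $\mathbf C$ is the symmetric matrix with $v\cdot\mathbf Cv=\|\nabla w_v\|^2$.

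We call $B$ a \emph{cluster} if each $B_j$ is connected. For a cluster and a constant $\gamma>0$, we put $\mathbf A=\operatorname{diag}(\gamma|B_j|)^{-1}\mathbf C$ and $\mathbf 1=(1,\dots,1)$. The vector $p(t)$ of the pressures in the bubbles, and the near field $P_{B,\gamma}$, are defined by
\begin{equation}\label{ode}
\ddot p+\mathbf A(p-g\mathbf 1)=0,\qquad p(0)=\dot p(0)=0,\qquad P_{B,\gamma}(\xi,t)=g(t)+w_{p(t)-g(t)\mathbf 1}(\xi).
\end{equation}
Let $\mathcal H_B=\{\varphi\in\dot H^1:\nabla\varphi=0\text{ a.e.\ in }B\}$. Then $W=P_{B,\gamma}-g$ is the only element of $L^\infty(0,T;\mathcal H_B)$ with
\begin{equation}\label{weak}
\gamma\int_B\big(W(t)+g(t)\big)\varphi\,d\xi+\int_0^t(t-\tau)\int_{\R^3}\nabla W(\tau)\cdot\nabla\varphi\,d\xi\,d\tau=0\qquad\text{for all }\varphi\in\mathcal H_B .
\end{equation}
Indeed, the test functions that vanish on $B$ force $W(t)=w_{v(t)}$ for some $v(t)$. The test functions $w_{v'}$ then give (\ref{ode}) for $p=v+g\mathbf 1$. By density, it is enough to use compactly supported $\varphi$.

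In the next two propositions, $B$ is a cluster and $K$ is a compact set disjoint from $\overline B$.

\begin{proposition}\label{limit}
Let $\Omega=\delta B$ and $\gamma=1/\overline{k_c}$. As $\delta\to0$, we have $u(\delta\xi,t)\to P_{B,\gamma}(\xi,t)$ uniformly on $K\times[0,T]$. Moreover, $|u^s(x,t)|\le C_B(\delta+\delta/|x|)^{1/2}$ for $|x|\ge C_B\delta$.
\end{proposition}
\begin{proof}See Section \ref{P31}.\end{proof}

\begin{proposition}\label{balls}
There are clusters $B^h\subset B$, each made of balls of one radius, such that $P_{B^h,\gamma}\to P_{B,\pi\gamma/6}$ uniformly on $K\times[0,T]$ as $h\to0$.
\end{proposition}
\begin{proof}See Section \ref{P32}.\end{proof}

\noindent
It therefore suffices to approximate $f$ by $P_{B,\gamma}$, where $\gamma>0$ is given and $B$ is a cluster of arbitrary shape that avoids $K$.

\subsection{Chains of Oscillators}

For $\omega>0$ and a continuous causal signal $v$, let
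\[
S_\omega v(t)=\omega\int_0^t\sin\big(\omega(t-\tau)\big)v(\tau)\,d\tau .
\]
This is the solution of $\ddot y=\omega^2(v-y)$ with zero initial data. Thus $S_\omega^nv$ is the output of a chain of $n$ equal oscillators, each of which drives the next.

\begin{lemma}\label{dense}
Let $v$ be continuous, with $\inf\supp v=d$. The convex hull of $\{S_\omega^nv:\omega>0,\ n\ge1\}$ is dense, for the uniform norm, in the space of continuous functions on $[0,T]$ that vanish on $[0,d]$.
\end{lemma}

\begin{proof}
After a shift in time we may take $d=0$. Suppose that the convex hull is not dense. By the Hahn--Banach theorem, there are a nonzero finite real measure $\mu$ on $(0,T]$ and $M\ge0$ such that
\[
c_n(\omega):=\int S^n_\omega v\,d\mu\le M\qquad\text{for all }n\ge1,\ \omega>0.
\]
Define
\[
\psi(\tau)=\int_{[\tau,T]}v(t-\tau)\,d\mu(t),\qquad \Psi(z)=\int_0^T\sin(z\tau)\psi(\tau)\,d\tau .
\]
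The function $\Psi$ is odd, entire, of exponential type, and bounded on $\R$.

We have $|S_\omega^nv|\le\sup_{[0,T]}|v|\,(\omega T)^{2n}/(2n)!$ on $[0,T]$. So for complex $a$ with $|a|<1$ the series $y=\sum_{n\ge1}a^nS_\omega^nv$ converges. It satisfies $y=aS_\omega(v+y)$, that is, $\ddot y+\omega^2(1-a)y=a\omega^2v$. Solving this equation and integrating against $\mu$ gives
\begin{equation}\label{gen}
\sum_{n\ge1}a^nc_n(\omega)=\frac{a\omega}{\sqrt{1-a}}\,\Psi\big(\omega\sqrt{1-a}\big).
\end{equation}
The one-sided bound on $c_n$ implies $|c_n|\le2M-c_n$. Hence (\ref{gen}) with $a=1/2$ yields
\[
\sum_{n\ge1}2^{-n}|c_n(\omega)|\le2M+\omega\sup_\R|\Psi| .
\]
Now use (\ref{gen}) with $a=\pm i/2$. It shows that $\Psi$ is bounded on the two rays through $\sqrt{1\mp i/2}$. Being odd, $\Psi$ is also bounded on the opposite rays. These four rays divide the plane into sectors of opening less than $\pi$. By the Phragm\'en--Lindel\"of principle and Liouville's theorem, $\Psi$ is constant, hence zero. So $\psi=0$ on $[0,T]$.

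Let $\check\mu$ be the image of $\mu$ under $t\mapsto T-t$. It is a nonzero measure on $[0,T)$, and $(v*\check\mu)(t)=\psi(T-t)=0$ for $0\le t\le T$. Titchmarsh's theorem \cite[Theorem 4.3.3]{H} states that $\inf\supp(f_1*f_2)=\inf\supp f_1+\inf\supp f_2$ for nonzero compactly supported distributions on $\R$. Applied to $v\mathbf 1_{[0,T]}$ and $\check\mu$, it gives $\inf\supp\check\mu\ge T$. This is a contradiction.
\end{proof}

A \emph{network} is a finite set $\mathcal J$ of nodes, with masses $m_j>0$, couplings $c_{jl}=c_{lj}\ge0$ between distinct nodes, and couplings $c_j\ge0$ to the incident field. Its matrix is given by
\[
(\mathbf A^{\rm net}v)_j=\frac1{m_j}\Big(c_jv_j+\sum_{l\ne j}c_{jl}(v_j-v_l)\Big).
\]

\begin{proposition}\label{network}
Let $K$ be as in Theorem \ref{T2} and let $\gamma>0$. Consider a network, a nonempty set $\mathcal O\subset\mathcal J$ of output nodes, and balls $(E_o)_{o\in\mathcal O}$ with closures disjoint from each other and from $K$. Denote by $w^E_v$ the potential of the family $(E_o)$ with the values $(v_o)_{o\in\mathcal O}$. There is a sequence of clusters $(B_j)_{j\in\mathcal J}$, with closures disjoint from $K$, along which $\mathbf A\to\mathbf A^{\rm net}$, and $w_v\to w^E_v$ uniformly on $K$ for every $v\in\R^{\mathcal J}$.
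\end{proposition}
\begin{proof}See Section \ref{P33}.\end{proof}

\subsection{Synthesis of the Pressure Field}

\emph{Step 1: reduction to finitely many signals.} Take $\vartheta\in\mathcal C_c^\infty(\mathcal U)$ equal to $1$ near $K$, and set $F=\vartheta(f-g)$. The function $\Delta F$ is continuous in $(\xi,t)$ and vanishes for $t\le d$. Its spatial support lies in a fixed compact set disjoint from $K$. We write $F$ as the Newtonian potential of $-\Delta F$ and take Riemann sums. This gives distinct points $y_o\notin K$, indexed by a finite set $\mathcal O$, and continuous functions $q_o$ vanishing on $[0,d]$, such that
\[
\Big|f(\xi,t)-g(t)-\sum_o\frac{q_o(t)}{|\xi-y_o|}\Big|\le\frac\eps5\qquad\text{on }K\times[0,T].
\]
Let $E_o=\BB(y_o,\varrho)$ and $v_o=g+q_o/\varrho$. The difference $w^E_{v-g\mathbf 1}-\sum_oq_o/|\xi-y_o|$ is harmonic outside these balls and tends to zero at infinity. On their boundaries it is bounded uniformly in $t$ and in small $\varrho$. By the maximum principle, it is at most $C\varrho\sum_o|\xi-y_o|^{-1}$ in absolute value. We fix $\varrho$ so small that
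\begin{equation}\label{step1}
|f-g-w^E_{v-g\mathbf 1}|\le2\eps/5\qquad\text{on }K\times[0,T].
\end{equation}

\emph{Step 2: a network that produces these signals.} The support of $S_1g$ also begins at $d$, since $g=(S_1g)''+S_1g$. By Lemma \ref{dense}, for each $o$ there are finitely many $\omega_i$, $n_i$ and $\theta_i>0$, depending on $o$, with $\sum_i\theta_i=1$ and
\[
\Big|v_o-S_1\sum_i\theta_iS_{\omega_i}^{n_i}g\Big|\le\frac\eps{10}\qquad\text{on }[0,T].
\]
Let $n_*$ be larger than all the $n_i$, and let $\tau>0$ be small. The output node $o$ is given the mass $\tau^{n_*}$. For each pair $(o,i)$ we add a chain of nodes $l=1,\dots,n_i$ with masses $\tau^l/\omega_i^2$, and the following couplings:
\begin{itemize}
\item $\tau$ between the node $l=1$ and the incident field;
\item $\tau^l$ between the nodes $l-1$ and $l$, for $2\le l\le n_i$;
\item $\theta_i\tau^{n_*}$ between the node $l=n_i$ and the node $o$.
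\end{itemize}
All other couplings are zero. As $\tau\to0$, the matrix $\mathbf A^{\rm net}$ converges, and the system $\ddot p+\mathbf A^{\rm net}(p-g\mathbf 1)=0$ becomes
\[
\ddot p_{o,i,l}=\omega_i^2(p_{o,i,l-1}-p_{o,i,l}),\qquad p_{o,i,0}:=g,\qquad \ddot p_o=\sum_i\theta_i(p_{o,i,n_i}-p_o).
\]
Its outputs are $p_o=S_1\sum_i\theta_iS_{\omega_i}^{n_i}g$. Solutions on $[0,T]$ depend continuously on the matrix. So we can fix $\tau$ such that the outputs of the network satisfy $|p_o-v_o|\le\eps/5$ on $[0,T]$. By (\ref{step1}) and the maximum principle, $|f-g-w^E_{p-g\mathbf 1}|\le3\eps/5$ on $K\times[0,T]$.

\emph{Step 3: realization by bubbles.} We apply Proposition \ref{network} with $\gamma=\pi/(6\overline{k_c})$. By (\ref{ode}) and the linearity of $v\mapsto w_v$, it gives a cluster $B'$ with $|f-P_{B',\gamma}|\le4\eps/5$ on $K\times[0,T]$. Proposition \ref{balls} replaces $B'$ by a cluster $B$ of identical balls with $|f-P_{B,1/\overline{k_c}}|\le9\eps/10$. Proposition \ref{limit} then gives (\ref{design}) and the bound on $u^s$. Theorem \ref{T2} is proved.

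\begin{proof}[Proof of Corollary \ref{cor}]
Apply Theorem \ref{T2} to the pulse $\lambda_0(t)=\max(t,0)^4/24$ and to $f(\xi,t)=G\lambda_0(t-d)/d$. We have $\lambda=\lambda_0*\lambda^{(5)}$. The problem is linear and invariant under time shifts, so it suffices to convolve (\ref{design}) with $\lambda^{(5)}$.
\end{proof}

\begin{remark}\label{one}
If $B$ is connected, (\ref{ode}) gives $p=S_{\omega_M}g$ with the Minnaert frequency $\omega_M=(\mathbf C/(\gamma|B|))^{1/2}$. An integration by parts shows that $p(t)-g(t)=-\int_0^t\cos(\omega_M(t-\tau))g'(\tau)\,d\tau$. Hence $|P_{B,\gamma}-g|\le\int_0^T|g'|\,dt$ on $\R^3\times[0,T]$, for all $B$ and $\gamma$.
\end{remark}

\begin{remark}\label{horizon}
For real $\sigma>0$ we have $\widehat P_{B,\gamma}(\cdot,\sigma)=\widehat g(\sigma)H_\sigma$, where $H_\sigma$ minimizes $\sigma^2\gamma\int_BH^2+\|\nabla H\|^2$ over $1+\mathcal H_B$. By truncation, $0\le H_\sigma\le1$. So if $G>1$ and $|P_{B,\gamma}(\xi,\cdot)-Gg|\le\eps$ on $[0,T]$, then
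\[
\sup_{t>T}|P_{B,\gamma}(\xi,t)-Gg(t)|\ge e^{\sigma T}\big((G-1)\sigma|\widehat g(\sigma)|-\eps\big)\qquad\text{for all }\sigma>0 .
\]
An accurate amplifier must therefore depart from $Gg$ after the time $T$.
\end{remark}

\section{A priori estimates}\label{S4}

We fix $\chi\in\mathcal C_c^\infty(\BB_{3d/4})$ equal to $1$ on $\BB_{d/2}$.

\subsection{Proof of Proposition \ref{apriori}}\label{P21}

Let $e(t)=\|k^{-1/2}u^s_t\|^2+\|\rho^{-1/2}\nabla u^s\|^2$. We test (\ref{scat}) with $u^s_t$ and integrate the last term by parts in time:
\[
\frac{e(t)}2=\int_0^t\!\!\int_\Omega\Big((\rho_c^{-1}-1)\nabla u^i_t\cdot\nabla u^s-(k_c^{-1}-1)u^i_{tt}u^s_t\Big)-\int_\Omega(\rho_c^{-1}-1)\nabla u^i(t)\cdot\nabla u^s(t).
\]
On $\BB_{d/2}$ the incident wave has bounded derivatives up to order three, and it vanishes for $t\ge T+1+2d$. Hence $e(t)\lesssim\delta^{-1}|\Omega|^{1/2}\sup_{[0,t]}e^{1/2}$. This is (\ref{energy}) for $j=0$. The case $j=1$ follows by differentiating (\ref{scat}) in time.

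The function $U=u^s+\chi u^i$ equals $u$ on $\BB_{d/2}$ and solves
\begin{equation}\label{Ueq}
k^{-1}U_{tt}-\dv(\rho^{-1}\nabla U)=F:=-2\nabla\chi\cdot\nabla u^i-u^i\Delta\chi .
\end{equation}
Both $F$ and $F_t$ are bounded, with fixed compact support in space and time. Since $k\le1$ and $\rho\le1$, the energy estimates for $U$ and $U_t$ give $\|\nabla U\|+\|k^{-1/2}U_{tt}\|\lesssim1$. Put $E=\min\{1,\delta^{-1}|\Omega|^{1/2}\}$. Combining the last bound with (\ref{energy}), we get
\[
\|\nabla u^s\|+\|k^{-1/2}U_{tt}\|_{L^2(\Omega)}\lesssim E .
\]
So at each fixed time, $-\dv(\rho^{-1}\nabla U)=F_1$, where $F_1=F-k^{-1}U_{tt}$ satisfies $\|F_1\|\lesssim1+\delta^{-1}E$.

We now use Stampacchia's method, which needs only $\rho^{-1}\ge1$. For $l>0$ let $A(l)=|\{U>l\}|$. Testing with $(U-l)_+$ and using the inequalities of H\"older and Sobolev gives $\|(U-l)_+\|_{L^6}\le C\|F_1\|A(l)^{1/3}$. Hence
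\[
A(l')\le\Big(\frac{C\|F_1\|}{l'-l}\Big)^6A(l)^2\qquad\text{for }l'>l>0.
\]
By Stampacchia's iteration lemma \cite[Chapter II, Lemma B.1]{KS}, this inequality implies that $A$ vanishes at $l+4C\|F_1\|A(l)^{1/6}$. Take $l=\sup|\chi u^i|+\tau$ with $\tau>0$. Then $A(l)^{1/6}\le\|u^s\|_{L^6}/\tau\lesssim E/\tau$. Optimizing in $\tau$, and arguing likewise for $-U$, we obtain
\[
\|U\|_{L^\infty}\lesssim1+(E\|F_1\|)^{1/2}\lesssim1+\delta^{-1/2}E .
\]
This proves (\ref{sup}). Finally, for real $\sigma\ge1$, (\ref{Ueq}) gives $\sigma^2k^{-1}\widehat U-\dv(\rho^{-1}\nabla\widehat U)=\widehat F$. The weak maximum principle yields $\|\widehat U\|_{L^\infty}\le\sigma^{-2}\|\widehat F\|_{L^\infty}\lesssim1$, which is (\ref{real}).

\subsection{Proof of Proposition \ref{gain}}\label{P22}

We may assume that $\widehat g(s)\ne0$. Note that $|s|\asymp\Lambda$, and write $r=|x|$. We normalize the incident and the scattered fields:
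\[
J=\frac{\widehat u^i}{\widehat g}=\frac{d}{|x-x_0|}e^{-s(|x-x_0|-d)},\qquad w=\frac{\widehat u^s}{\widehat g}\in H^1(\R^3).
\]
By (\ref{eta}) and (\ref{radii}), $\Lambda r_1\lesssim\eta^2$. Therefore
\begin{equation}\label{J}
|J-1|\lesssim\eta^2,\qquad|\nabla J|\lesssim\Lambda\lesssim r_1^{-1}\qquad\text{for }r\le2r_1 .
\end{equation}
Define
\[
\mathfrak a(v,\varphi)=\int_{\R^3}\big(s^2k^{-1}v\overline\varphi+\rho^{-1}\nabla v\cdot\nabla\overline\varphi\big),\qquad\|v\|_s^2=|s|^2\|k^{-1/2}v\|^2+\|\rho^{-1/2}\nabla v\|^2 .
\]
We have the coercivity identity $\Re(\overline s\,\mathfrak a(v,v))=\sigma\|v\|_s^2$ of Bamberger and Ha Duong \cite{BH}. By (\ref{scat}), for all $\varphi\in H^1(\R^3)$,
\begin{equation}\label{weq}
\mathfrak a(w,\varphi)=-\int_\Omega\big(s^2(k_c^{-1}-1)J\overline\varphi+(\rho_c^{-1}-1)\nabla J\cdot\nabla\overline\varphi\big).
\end{equation}

\emph{Step 1: the effective profile.} Let $\beta=\beta_*\mathbf 1_{\{r_0<r<r_1\}}$. We solve $\Delta\phi=s^2\beta\phi$ in $\R^3$, with $\phi\to1$ at infinity. Let $\nu^2=\frac14+s^2/\Lambda^2$ with $\Re\nu>0$. We have $\Re(\nu^2)\le-1/2$, $|\nu|^2\le5$ and $\Re\nu\,\Im\nu=\sigma\omega/\Lambda^2$. It follows that $|\Im\nu|^2\ge1/2$ and $\sigma/(3\Lambda)\le\Re\nu\le3\sigma/\Lambda$. By (\ref{param}) and (\ref{radii}),
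\begin{equation}\label{Lnu}
2\le\eta^{-1/36}\le L^{\Re\nu}\le\eta^{-1/2}.
\end{equation}
We set $\phi=H$ for $r\le r_0$, $\phi=1+q/r$ for $r\ge r_1$, and
\[
\phi=\frac H{2\nu}\Big[\big(\nu+\tfrac12\big)\Big(\frac r{r_0}\Big)^{\nu-\frac12}+\big(\nu-\tfrac12\big)\Big(\frac r{r_0}\Big)^{-\nu-\frac12}\Big]\qquad\text{for }r_0\le r\le r_1 .
\]
This function is $\mathcal C^1$ at $r_0$. It is $\mathcal C^1$ at $r_1$ if $q=r_1(\phi(r_1)-1)$ and $(r\phi)'(r_1)=1$. The last condition gives
\[
H=\frac{2\nu L^{1/2}}{(\nu+\frac12)^2L^\nu-(\nu-\frac12)^2L^{-\nu}} .
\]
Since $|\nu-\frac12|\le|\nu+\frac12|$, (\ref{Lnu}) shows that $|H|\asymp L^{1/2-\Re\nu}$. Consequently
\begin{equation}\label{profile}
|H|\gtrsim\eta^{1/2}L^{1/2},\qquad|q|\lesssim r_1,\qquad|\phi|+r|\nabla\phi|\lesssim\Theta:=(r_1/r)^{1/2}\quad\text{for }r\le2r_1 .
\end{equation}
We will also use
\begin{equation}\label{I}
I:=\int_{r_0/2<r<2r_1}\Theta^2r^{-2}\,dx=4\pi r_1\log(4L)\lesssim\Lambda r_1 .
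\end{equation}

\emph{Step 2: an approximate solution.} Let $w_0=\chi(\phi-1)$ and $V=J+w_0$. By (\ref{profile}),
\begin{equation}\label{w0}
\Delta w_0=s^2\beta\phi+e_0,\qquad\|w_0\|+\|e_0\|\lesssim r_1 .
\end{equation}
Choose $\chi_n$ equal to $1$ on $\BB(x_n,b)$ and supported in $\BB(x_n,2b)\subset Q_n$, with $0\le\chi_n\le1$ and $|\nabla\chi_n|\lesssim1/b$. Set
\[
\zeta=\sum_{n\in Z}\chi_n\big(V(x_n)-V\big),\qquad w_1=w_0+\zeta .
\]
Then $J+w_1$ equals the constant $V(x_n)$ on the $n$-th bubble. On the cells we have $|\nabla V|\lesssim\Theta/r$, by (\ref{J}) and (\ref{profile}). Also $|s|b\lesssim1$, and by (\ref{cells}) the support of $\chi_n$ fills a fraction $\lesssim\eta^6$ of $Q_n$. Hence
\begin{equation}\label{zeta}
|s|^2\|\zeta\|^2+\|\nabla\zeta\|^2\lesssim\eta^6I .
\end{equation}
Let $\varphi\in H^1(\R^3)$ and $\varphi_n=\langle\varphi\rangle_{\BB(x_n,b)}$. We subtract (\ref{weq}) from $\mathfrak a(w_1,\varphi)$. The terms with the factor $\rho_c^{-1}-1$ cancel, because $\nabla(J+w_1)=0$ in $\Omega$. Using (\ref{w0}), we find
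\begin{equation}\label{residual}
\mathfrak a(w_1-w,\varphi)=s^2\mathcal E+\int(s^2w_0-e_0)\overline\varphi+\int\big(s^2\zeta\overline\varphi+\nabla\zeta\cdot\nabla\overline\varphi\big),
\end{equation}
where
\[
\mathcal E=m_b\sum_{n\in Z}V(x_n)\overline{\varphi_n}-\int\beta\phi\overline\varphi .
\]
By (\ref{w0}), (\ref{zeta}) and (\ref{radii}), the two integrals in (\ref{residual}) are bounded by
\[
C\big(\Lambda r_1+\eta^3I^{1/2}\big)\|\varphi\|_s\lesssim\Lambda^2\eta\,r_1^{1/2}\|\varphi\|_s .
\]

\emph{Step 3: the quadrature error.} Let $Q=\bigcup_nQ_n$. By (\ref{mass}), $\mathcal E=\mathcal E_1+\mathcal E_2+\mathcal E_3$ with
\[
\mathcal E_1=\sum_nV(x_n)\int_{Q_n}\beta_*\overline{(\varphi_n-\varphi)},\qquad
\mathcal E_2=\sum_n\int_{Q_n}\beta_*\big(V(x_n)-\phi\big)\overline\varphi,\qquad
\mathcal E_3=\int(\beta_*\mathbf 1_Q-\beta)\phi\overline\varphi .
\]
The inequality $\|\varphi-\langle\varphi\rangle_{Q_n}\|_{L^6(Q_n)}\lesssim\|\nabla\varphi\|_{L^2(Q_n)}$ is scale invariant, so it holds uniformly in $n$. H\"older's inequality on $\BB(x_n,b)$ and on $Q_n$ then gives $\langle|\varphi-\varphi_n|\rangle_{Q_n}\lesssim b^{-1/2}\|\nabla\varphi\|_{L^2(Q_n)}$. Moreover, $\beta_*\asymp m_b/|Q_n|$ on $Q_n$, and $m_b\sum_n|V(x_n)|^2\lesssim\Lambda^{-2}I$. Since $m_b/b\asymp\eta^2$, the Cauchy--Schwarz inequality gives
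\[
|\mathcal E_1|\lesssim(m_b/b)^{1/2}\Lambda^{-1}I^{1/2}\|\nabla\varphi\|\lesssim\eta\Lambda^{-1}I^{1/2}\|\nabla\varphi\| .
\]
On $Q_n$ we have $|V(x_n)-\phi|\lesssim\eta^2\Theta$, by (\ref{cells}), (\ref{J}) and (\ref{profile}). By Hardy's inequality,
\[
|\mathcal E_2|\lesssim\eta^2\Lambda^{-2}I^{1/2}\|\nabla\varphi\| .
\]
The function $\beta_*\mathbf 1_Q-\beta$ is supported in the two shells $|r/r_j-1|\le C\eta^2$, $j=0,1$. The integral of $\Theta^2r^{-2}$ over these shells is $\lesssim\eta^2r_1$. Hardy's inequality gives
\[
|\mathcal E_3|\lesssim\eta\Lambda^{-2}r_1^{1/2}\|\nabla\varphi\| .
\]

\emph{Step 4: conclusion.} These bounds and (\ref{I}) show that $|\mathfrak a(w_1-w,\varphi)|\lesssim\Lambda^2\eta\,r_1^{1/2}\|\varphi\|_s$. We take $\varphi=w_1-w$ and use coercivity, $\sigma\ge1$ and (\ref{eta}):
\[
\|w_1-w\|_s\lesssim\Lambda^3\eta\,r_1^{1/2}\le\eta^{7/10}r_1^{1/2}.
\]
On $\BB_*$ we have $J+w_1=H+(J-1)$. Also $|\langle v\rangle_{\BB_*}|\lesssim r_0^{-1/2}\|\nabla v\|$ for $v\in\dot H^1$, by the Sobolev inequality. Thus
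\[
\Big|\frac{\widehat p(s)}{\widehat g(s)}-H\Big|\lesssim\eta^2+\eta^{7/10}L^{1/2}.
\]
By (\ref{profile}), the right-hand side is at most $|H|/2$ for large $N$. Finally $|H|\gtrsim\eta^{1/2}L^{1/2}\asymp N^{1/2}\eta^{7/2}$, which completes the proof.

\subsection{Proof of Proposition \ref{limit}}\label{P31}

Here the constants may depend on $B$. Put $W_\delta(\xi,t)=u^s(\delta\xi,t)$. The right-hand side of (\ref{energy}) is now of order $\delta^{1/2}$. After rescaling, and since $\Delta u^s=u^s_{tt}$ in the liquid, we get
\[
\|\nabla W_\delta\|+\|\nabla\partial_tW_\delta\|\lesssim1,\qquad\|\nabla W_\delta\|_{L^2(B)}+\|\Delta W_\delta\|_{L^2(\R^3\setminus\overline B)}\lesssim\delta .
\]
So $W_\delta$ is uniformly Lipschitz in time with values in $\dot H^1$, and it is bounded in $H^2$ near $K$. By compact embeddings and the Arzel\`a--Ascoli theorem, every sequence $\delta\to0$ has a subsequence along which $W_\delta$ converges to some $W\in L^\infty(0,T;\mathcal H_B)$. The convergence holds in $\mathcal C([0,T];L^2_{\rm loc})$, weakly in $\dot H^1$ for each $t$, and uniformly on $K\times[0,T]$.

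Let $\varphi\in\mathcal H_B$ have compact support. We test (\ref{scat}) with $\varphi(x/\delta)$, divide by $\delta$ and integrate twice in time:
\[
\delta^2\int_{\R^3}W_\delta\varphi+(\gamma-\delta^2)\int_B\big(W_\delta+u^i(\delta\xi,t)\big)\varphi+\int_0^t(t-\tau)\int_{\R^3}\nabla W_\delta\cdot\nabla\varphi\,d\xi\,d\tau=0 .
\]
The limit of this identity is (\ref{weak}). Hence $W=P_{B,\gamma}-g$, and the whole family converges.

If $|x|\ge C_B\delta$ with $C_B$ large and $r=\min\{1,|x|/2\}$, the ball $\BB(x,r)$ contains no gas. The interior estimate for the Laplacian gives
\[
|u^s(x,t)|\lesssim r^{-1/2}\|u^s\|_{L^6}+r^{1/2}\|u^s_{tt}\|\lesssim(\delta/r)^{1/2}.
\]

\subsection{Proof of Proposition \ref{balls}}\label{P32}

Consider two balls of radius $r$ separated by a gap $\tau r$, and a function $w\in\dot H^1$ equal to $v_1$ and $v_2$ on them. A segment that joins the balls, parallel to the line of centres and at a distance $\varrho<r$ from it, has length at most $\tau r+2\varrho^2/r$. We apply the Cauchy--Schwarz inequality on each such segment and integrate. On the union $\mathcal G$ of the segments, this gives
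\begin{equation}\label{gap}
\int_{\mathcal G}|\nabla w|^2\ge(v_1-v_2)^2\int_0^r\frac{2\pi\varrho\,d\varrho}{\tau r+2\varrho^2/r}=\frac{\pi r}2\log\Big(1+\frac2\tau\Big)(v_1-v_2)^2 .
\end{equation}

Let $Y_h$ be the set of $y\in h\mathbb Z^3$ such that the cube $y+[-\frac h2,\frac h2]^3$ lies in $B$. We define
\[
B^h=\bigcup_{y\in Y_h}\BB\big(y,(1-h)h/2\big).
\]
Then $\mathbf 1_{B^h}\to\frac\pi6\mathbf 1_B$ weakly in $L^2$. Let $W^h=P_{B^h,\gamma}-g$. Differentiating (\ref{weak}) twice in time and testing with $W^h_t$ gives
\[
\frac12\frac d{dt}\Big(\gamma\|W^h_t\|^2_{L^2(B^h)}+\|\nabla W^h\|^2\Big)=-\gamma g''\int_{B^h}W^h_t .
\]
The same identity holds for $W^h_t$, with $g'''$ in place of $g''$. So $\|\nabla W^h\|+\|\nabla W^h_t\|\le C$ on $[0,T]$, uniformly in $h$. Since $W^h$ is harmonic outside $\overline B$, we can extract a limit $W$ in the same senses as in Section \ref{P31}.

We claim that $W(t)\in\mathcal H_B$ for each $t$. Let $W^h_y$ be the value of $W^h(t)$ on the ball centred at $y$, and let $\widetilde W^h$ equal $W^h_y$ on the corresponding cube. By Poincar\'e's inequality on the cubes, $\widetilde W^h-W^h(t)\to0$ in $L^2_{\rm loc}(B)$. We sum (\ref{gap}) over the pairs of neighbouring balls, whose sets $\mathcal G$ have bounded overlap:
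\[
\sum_{\substack{y,y'\in Y_h\\|y-y'|=h}}h\,|W^h_y-W^h_{y'}|^2\le\frac C{\log(1/h)}\longrightarrow0 .
\]
This says that the difference quotients of $\widetilde W^h$ with step $h$ tend to zero in $L^2_{\rm loc}(B)$. Hence $\nabla W(t)=0$ in $B$, as claimed.

Finally, $\mathcal H_B\subset\mathcal H_{B^h}$. So we may use any $\varphi\in\mathcal H_B$ in the identity (\ref{weak}) for $B^h$ and pass to the limit. We obtain (\ref{weak}) for $B$, with $\pi\gamma/6$ in place of $\gamma$. Uniqueness completes the proof.

\section{Appendix}\label{S5}

\subsection{Proof of Lemma \ref{laplace}}\label{L21}

We have $|\widehat\lambda|\le C_0$ on $\{\Re s\ge0\}$, for some $C_0\ge1$. Suppose that $|\widehat\lambda(\Lambda_jz)|\le C_0e^{-c\Lambda_j}$ on the segment $\Sigma=\theta+i[1,2]$, for a sequence $\Lambda_j\to\infty$. Let $h$ be the bounded harmonic function in $\{\Re z>0\}\setminus\Sigma$ that equals $1$ on $\Sigma$ and $0$ on the imaginary axis. By the maximum principle for subharmonic functions, for fixed $s$ with $\Re s>0$ and large $j$,
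\[
|\widehat\lambda(s)|\le C_0\exp\big(-c\Lambda_jh(s/\Lambda_j)\big).
\]
By reflection and Hopf's lemma, $h(z)=c_1\Re z+\mathcal O(|z|^2)$ near $0$, with $c_1>0$. Letting $j\to\infty$ gives $|\widehat\lambda(s)|\le C_0e^{-cc_1\Re s}$ in the whole right half-plane. By the Paley--Wiener theorem, $\lambda$ vanishes on $(-\infty,cc_1)$. This contradicts (\ref{incident}).

\subsection{Proof of Proposition \ref{network}}\label{P33}

\emph{Step 1: building blocks.} Let $R$ be large. One block is the family $(E_o)$, in which $E_o$ is assigned to the node $o$. Its capacitance matrix and its volume do not depend on $R$. The other blocks are as follows.
\begin{itemize}
\item For each node $j$, a ball of volume $Rm_j/\gamma$, assigned to $j$. Its capacitance is $\mathcal O(R^{1/3})$.
\item For each $j$ with $c_j>0$, a spherical shell of outer radius $Rc_j/(4\pi)$ and volume $1$, assigned to $j$. Its capacitance is $Rc_j$.
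\item For each pair $\{j,l\}$ with $c_{jl}>0$, two unit balls with a gap $\tau\in(0,1]$, assigned to $j$ and to $l$.
\end{itemize}
By symmetry, the energy of a block of the last type is $\alpha(\tau)(v_j-v_l)^2+\alpha'(\tau)(v_j+v_l)^2$. Comparison with an enclosing ball shows that $\alpha'$ is bounded. The function $\alpha$ is continuous, as one sees by a change of variables close to the identity, and $\alpha(\tau)\to\infty$ as $\tau\to0$ by (\ref{gap}). For large $R$ we can therefore choose $\tau$ with $\alpha(\tau)=Rc_{jl}$. The sum of the energies of all the blocks is then
\begin{equation}\label{blocks}
R\Big(\sum_jc_jv_j^2+\sum_{\{j,l\}}c_{jl}(v_j-v_l)^2\Big)+\mathcal O(R^{1/3})|v|^2 .
\end{equation}
Let $B'_j$ be the union of the pieces assigned to $j$. Once the blocks are placed apart,
\begin{equation}\label{volumes}
\gamma|B'_j|=Rm_j+\mathcal O(1).
\end{equation}

\emph{Step 2: separating the blocks.} Fix $R$ and $v$. We keep the block $(E_o)$ in place and translate the others, so that all distances between blocks tend to infinity. Let $w'_v$ be the potential of the family $(B'_j)$. We claim that $\|\nabla w'_v\|^2$ tends to the sum (\ref{blocks}), and that $w'_v\to w_v^E$ uniformly on $K$.

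For the upper bound, approximate the potential of each block in $\dot H^1$ by a compactly supported function with the same values on the block, and add these functions. For the lower bound, take weak limits of $w'_v$ in the frame of each block. Each limit has the prescribed values on its block, and we apply lower semicontinuity on large disjoint balls around the blocks. Since the two bounds agree, each weak limit is the minimizer for its block. In particular $w'_v\to w^E_v$ weakly in $\dot H^1$. These functions are harmonic in a fixed neighbourhood of $K$, so the convergence is uniform on $K$.

\emph{Step 3: connecting the pieces.} Fix the positions of the blocks. Remove from $\R^3\setminus K$ the closed balls bounded by the outer spheres of all the pieces. These balls are pairwise disjoint, so the remaining open set is connected. In dimension three we can join the pieces of each $B_j'$, through this set, by finitely many pairwise disjoint polygonal arcs. Let $\Gamma_j$ be the union of the arcs of the node $j$, and put
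\[
B_j=B'_j\cup\{\xi:\operatorname{dist}(\xi,\Gamma_j)<\varrho\}.
\]
For small $\varrho$, this is a cluster whose closure avoids $K$, and $|B_j|\to|B'_j|$ as $\varrho\to0$.

Segments have zero capacity in $\R^3$. So there are Lipschitz functions $0\le\chi_j\le1$, equal to $1$ near $\Gamma_j$ and supported in an arbitrarily small neighbourhood of $\Gamma_j$, with $\|\nabla\chi_j\|$ arbitrarily small. For small $\varrho$, the function $w'_v+\sum_j\chi_j(v_j-w'_v)$ equals $v_j$ on $B_j$ for all $j$. As $w'_v$ is bounded, this function is arbitrarily close to $w'_v$ in $\dot H^1$. Since $B_j\supset B'_j$, the potential $w_v$ of the cluster satisfies
\[
\|\nabla(w_v-w'_v)\|^2=\|\nabla w_v\|^2-\|\nabla w'_v\|^2\longrightarrow0\qquad\text{as }\varrho\to0 .
\]
By harmonicity, $w_v\to w'_v$ uniformly on $K$.

We now choose $R$ large, then the distances large, and then $\varrho$ small. The space of the vectors $v$ is finite dimensional, so (\ref{blocks}) and (\ref{volumes}) give $\mathbf A\to\mathbf A^{\rm net}$, while $w_v\to w^E_v$ uniformly on $K$. This completes the proof.

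\end{document}
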